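\documentclass[12pt]{article}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{natbib}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\reals}{\mathbb{R}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\T}{^{\top}}
\newcommand{\0}{{\mathbf0}}
\newcommand{\1}{{\mathbf1}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\gr}{\gamma_{\mathrm{rand}}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}

\title{Equilibrium Numbers in Win-Lose\\ and Noisy Bimatrix Games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The maximal number of Nash equilibria of a generic $n\times n$ game is
$\gamma^{n-o(n)}$ for an unknown constant $\gamma$ between $2.414$ and
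$2.599$. The best known constructions use cyclic polytopes and appear to need
very precise payoffs. We show that the growth rate does not depend on such
precision. Games with payoffs 0 and~1 have up to $\gamma^{n-o(n)}$ regular
equilibria. We then add independent Gaussian noise of size $\sigma$ to
arbitrary payoffs in $[-1,1]$, and study the growth rate of the largest
possible expected number of equilibria. This rate tends to $\gamma$ as
$\sigma\to0$, so noise that is small but independent of $n$ has almost no
effect on it. As $\sigma\to\infty$ it tends to $1.325\ldots$, the rate for
random games. For every $\sigma>0$, it is strictly below the rate given by the
Upper Bound Theorem for polytopes. Our constructions add a few strategies that
are always played, and that allow a dense matrix with small entries to act like
a block-diagonal matrix.
\end{abstract}

\tableofcontents

\section{Introduction}

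A generic bimatrix game has finitely many Nash equilibria, and it is a
long-standing question how many there can be. For $n\times n$ games, the
maximal number grows like $\gamma^{n}$, where
\begin{equation}
\label{range}
2.414\approx1+\sqrt2\ \le\ \gamma\ \le\ \tfrac32\sqrt3\approx2.598\,.
\end{equation}
The lower bound is due to \citet{vS1999}, and the upper bound to
\citet{keiding}. In contrast, a game with independent Gaussian payoffs has in
expectation only about $1.325^n$ equilibria \citep{MB2005}.

\citet{ITvS26} extend the lower bound construction to non-square games and
conjecture that it is optimal in even dimensions. They end with a warning. The
construction uses cyclic polytopes, and in their experiments the number of
digits needed for each payoff grows linearly with the dimension. They call this
\textit{numerical brittleness}, and take it as a reason why such games should
not be expected in practice.

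This raises the question of what $\gamma$ measures. It could be an artifact of
finely tuned payoffs, with much smaller equilibrium numbers for games whose
payoffs are simple or only roughly known. We show that this is not so, and
determine how much noise it takes to pass from the worst case to the random
case.

\subsection{Our results and methods}

In Section~\ref{s-winlose} we consider \textit{win-lose games}, where every
payoff is 0 or~1. Such games may be degenerate, so we count only their
\textit{regular} equilibria, which are isolated and survive all small changes
of the payoffs. Theorem~\ref{t-winlose} states that their maximal number has
growth rate exactly~$\gamma$.

The remaining sections concern the model of \textit{smoothed analysis}
\citep{ST2004}. Let $S_\sigma(n)$ be the supremum, over all $n\times n$ games
with payoffs in $[-1,1]$, of the expected number of Nash equilibria after
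independent Gaussian noise with standard deviation $\sigma$ has been added to
every payoff. Let
\[
\gamma^-(\sigma)=\liminf_{n\to\infty}S_\sigma(n)^{1/n},\qquad
\gamma^+(\sigma)=\limsup_{n\to\infty}S_\sigma(n)^{1/n}.
\]
We prove
\begin{equation}
\label{main}
\lim_{\sigma\to0}\gamma^\pm(\sigma)=\gamma,\qquad
\lim_{\sigma\to\infty}\gamma^\pm(\sigma)=\gr\,,\qquad
\gamma^+(\sigma)<\tfrac32\sqrt3\quad\hbox{for all }\sigma>0,
\end{equation}
where $\gr=1.325\ldots$ is the rate for random games. Hence, the transition
from the worst case to the random case takes place when the noise is of the
same order as the payoffs themselves.

The first limit in (\ref{main}) is our main result (Theorem~\ref{t-small} in
Section~\ref{s-small}). It also holds with high probability, rather than in
expectation, if $\sigma=o(1/\sqrt{\log n})$. The difficulty is the following.
One can approach the rate $\gamma$ with many independent copies of a fixed
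game, placed on the diagonal of the payoff matrices. In a typical equilibrium
of that game, the expected payoff to a pure strategy has a bounded number of
nonzero terms, but the noise contributes order $n$ terms. So the margins of
these equilibria only cover noise of size about $1/\sqrt n$. To do better, the
payoff matrices have to be dense.

We therefore add a small fraction of further strategies, called \textit{hubs},
which are played in all equilibria that we construct. Their probabilities are
determined by linear equations, and eliminating them changes the payoff
matrices by terms of low rank. With suitable Hadamard matrices, this turns a
matrix with bounded entries into a block-diagonal matrix with entries of order
$\sqrt n$. The construction for win-lose games is a simpler version of the same
idea, based on the lines of a finite plane.

In Section~\ref{s-upper} we prove the other two statements in (\ref{main})
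(Theorems \ref{t-gap} and~\ref{t-large}). Both use that, up to an error of
constant size per entry, a matrix with bounded entries maps unit vectors to
only a limited number of different payoff vectors.

We do not determine $\gamma$, and we do not settle the conjecture of
\citet{ITvS26}. The bounds (\ref{range}) for arbitrary generic games remain as
they are. Our constructions work whatever the value of $\gamma$ is.

\subsection{Relevance for equilibrium computation}

Equilibrium numbers give the output size of algorithms that list all equilibria
\citep{ARSvS}. By our results, this output size has its full exponential growth
rate for inputs with one bit per payoff. In expectation, it has nearly this
rate after a perturbation of small constant size. In particular, win-lose games
provide test cases with $(1+\sqrt2)^{n-o(n)}$ isolated equilibria. Conversely,
an upper bound on $\gamma$ needs to be proved only for the regular equilibria
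of win-lose games.

\subsection{Related work}

\citet{QS1997} conjectured a maximum of $2^n-1$ equilibria, which was refuted
by \citet{vS1999} for $n\ge6$ and confirmed for the last open case $n=5$ by
\citet{ITvS25}. The constant $\gr$ was computed by \citet{BW1999} and
\citet{MB2005}. Our integral formula (\ref{KR}) is a version, for payoffs with
nonzero means, of the kind of formula used in these papers.

Win-lose games and noisy games have mostly been studied for their computational
complexity. \citet{AKV2005} reduce general games to win-lose games, with a
polynomial increase in size. \citet{CDT2009} prove that finding an equilibrium
is PPAD-hard under noise of inverse polynomial size. Closest in spirit to our
Theorem~\ref{t-small} is the result of \citet{BBHR2020} that this problem stays
hard under noise of small constant size. They average out the noise by
repeating each strategy polynomially many times. Reductions of this kind do not
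preserve exponential growth rates, for which the number of strategies may only
grow by a factor close to~1.

The Hadamard matrices in Lemma~\ref{l-had} are the known mutually unbiased
bases obtained from quadratic forms \citep{CS1973}. The idea of describing a
mixed strategy by a short approximation of its payoff vector is familiar from
\citet{LMM2003}.

\section{Background}

We write $[n]=\{1,\ldots,n\}$, $\1$ for the all-one vector, and $\Id$ for the
identity matrix. The Euclidean norm of a vector $y$ is $|y|$. For a matrix $A$,
the operator norm is $\|A\|$, the Frobenius norm is $\|A\|_F$, and $A_{IJ}$ is
the submatrix with rows in $I$ and columns in~$J$. Logarithms are natural.

\subsection{Bimatrix games and regular equilibria}

Let $(A,B)$ be an $n\times n$ game. A \textit{solution} of $(A,B)$ is a pair of
vectors $x,y\ge\0$ with
\[
Ay\le\1,\qquad B\T x\le\1,\qquad x\T(\1-Ay)=0,\qquad y\T(\1-B\T x)=0\,.
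\]
The entries of $\1-Ay$ and $\1-B\T x$ are its \textit{slacks}. One solution is
$(\0,\0)$. Every other solution becomes a Nash equilibrium when $x$ and $y$ are
scaled to probability vectors.

Let $I$ and $J$ be the supports of $x$ and~$y$. The solution is
\textit{regular} if the slacks of all unplayed strategies are positive,
$|I|=|J|$, and $A_{IJ}$ and $B_{IJ}$ are nonsingular. We then also call the
corresponding Nash equilibrium regular. A regular solution is determined by its
supports, is isolated, and persists with the same supports under small changes
of $A$ and~$B$.

A game is \textit{nondegenerate} if no mixed strategy with a support of size
$k$ has more than $k$ pure best responses. We use the following standard facts
\citep{vS2002}. Almost all games are nondegenerate. If a nondegenerate game has
positive payoffs, which can be achieved by adding a constant, then all its
solutions are regular and the nonzero ones correspond one-to-one to its Nash
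equilibria. In that case, the best-response polytope
$P=\{x\ge\0\mid B\T x\le\1\}$ is simple and has at most $2n$ facets. By the
Upper Bound Theorem \citep{McMullen1970}, it has at most $g(n)$ vertices, where
\begin{equation}
\label{ubt}
g(n)=\bigl(\tfrac32\sqrt3\bigr)^{n}\,n^{O(1)}.
\end{equation}

Let $E(n)-1$ be the maximal number of Nash equilibria of a nondegenerate
$n\times n$ game. By persistence, no $n\times n$ game has more than $E(n)$
regular solutions. In a game with block-diagonal payoff matrices, regular
solutions of the blocks can be combined freely. Hence
$E(n+n')\ge E(n)E(n')$, and
\[
\gamma=\lim_{n\to\infty}E(n)^{1/n}=\sup_nE(n)^{1/n}
\]
exists. This is the constant in (\ref{range}). Clearly,
$\gamma^+(\sigma)\le\gamma$ for all $\sigma>0$.

A \textit{seed} of size $b$ is a $b\times b$ game $(A_0,B_0)$ with positive
integer payoffs and $E(b)$ regular solutions. Seeds exist by rational
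approximation and scaling. For $N\ge rb$, the \textit{$r$-fold sum}
$(\hat A,\hat B)$ of the seed is the $N\times N$ game with $r$ copies of the
seed on the diagonal and zeros elsewhere. Choosing a solution of the seed for
each copy, and not playing the last $N-rb$ strategies, gives $E(b)^r$ regular
solutions $(\hat x,\hat y)$.

\subsection{Gaussian noise}

Throughout, $G$ and $G'$ are independent $n\times n$ matrices with independent
standard normal entries, so that the perturbed game is
$(A+\sigma G,\,B+\sigma G')$. It is almost surely nondegenerate. The standard
normal density and distribution function are $\varphi$ and~$\Phi$. We use the
bound \citep[Theorem~II.13]{DS2001}
\begin{equation}
\label{norm}
\Pr[\,\|G\|>3\sqrt n\,]\le e^{-n/2}
\end{equation}
and the following inequality.

\begin{lemma}[\citealp{Sidak1967}]
\label{l-sidak}
If $X_1,\ldots,X_p$ are jointly Gaussian with mean zero and $a>0$, then
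$\Pr[\,|X_i|\le a\hbox{ for all }i\,]\ge\prod_i\Pr[\,|X_i|\le a\,]$.
\end{lemma}

\section{Win-lose games}
\label{s-winlose}

\begin{theorem}
\label{t-winlose}
The maximal number of regular Nash equilibria of an $n\times n$ game with
payoffs in $\{0,1\}$ is $\gamma^{n-o(n)}$.
\end{theorem}

\begin{proof}
The upper bound holds for all games. For the lower bound, fix a seed of size
$b$ with payoffs at most~$L$. For large $n$, we construct a win-lose game with
$E(b)^{(n-O(\sqrt n))/b}$ regular solutions. This suffices because $b$ is
arbitrary.

Let $p$ be a prime between $\sqrt n$ and $2\sqrt n$, and let
\[
\lambda=bL,\qquad m=b^2Lp+\lambda+1,\qquad N=n-m-1,\qquad r=\lfloor N/b\rfloor.
\]
Let $(\hat A,\hat B)$ be the $r$-fold sum of the seed. We identify the $r$
copies with distinct points $j$ of the plane $\FF_p^2$, so that the rows and
columns in these copies are pairs $(j,a)$ and $(j,c)$ with $a,c\in[b]$. We
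identify the triples $(a,c,t)\in[b]\times[b]\times[L]$ with distinct slopes in
that plane. There are $m$ hubs, namely the $b^2Lp$ lines with these slopes and
$\lambda+1$ further \textit{blank} hubs.

Define 0/1 matrices $V$ of size $m\times N$ and $U$ of size $N\times m$ as
follows. Column $(j,c)$ of $V$ has a 1 for every line through $j$ whose slope
has second component~$c$. All other entries of $V$ are zero. Row $(j,a)$ of $U$
has a 1 for every line through $j$ with a slope $(a,c,t)$ such that
$t\le(A_0)_{ac}$. These are at most $\lambda$ ones. We add ones in the columns
of the blank hubs so that all $N$ rows of $U$ have exactly $\lambda$ ones.

The entry of $UV$ in row $(j,a)$ and column $(j',c)$ counts the lines through
$j$ and $j'$ with a slope $(a,c,t)$ such that $t\le(A_0)_{ac}$. This number is
$(A_0)_{ac}$ if $j=j'$, and 0 or 1 otherwise. Hence $M=UV-\hat A$ is a 0/1
matrix. Let $z$ be the indicator vector of the blank hubs, so that $z\T V=\0\T$,
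and let
\[
A=\begin{pmatrix}
\1\1\T-M & U & \0\\
\1\1\T-V & \Id & \1\\
\1\T & z\T & 0
\end{pmatrix}.
\]
This is an $n\times n$ matrix with entries in $\{0,1\}$. For a regular solution
$(\hat x,\hat y)$ of $(\hat A,\hat B)$ with supports $I$ and $J$, and
$s=\1\T\hat y$, we have
\[
A\begin{pmatrix}\hat y\\ \1+V\hat y\\ \lambda\end{pmatrix}
=\begin{pmatrix}(s+\lambda)\1+\hat A\hat y\\ (s+\lambda+1)\1\\
s+\lambda+1\end{pmatrix}.
\]
Let $y$ be the vector on the left, divided by $s+\lambda+1$. Its support
consists of $J$ and the last $m+1$ columns. Moreover, $Ay\le\1$, with equality
exactly in the rows in $I$ and the last $m+1$ rows.

The submatrix of $A$ with these rows and columns is nonsingular. To see this,
let $(u,h,u_0)$ be in its kernel, and let $\theta=-\1\T u-u_0$. The second
block row gives $h=\theta\1+Vu$. The last row then gives
$\1\T u+(\lambda+1)\theta=0$. With this, the first block row gives
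$\hat A_{IJ}u_J=\theta\1$, so $u=\theta\hat y$. Hence
$(s+\lambda+1)\theta=0$, which implies that $\theta$, $u$, $h$, and $u_0$ are
zero.

We construct $B\T$ and $x$ in the same way from $B_0\T$ and $\hat x$. Then
$(x,y)$ is a regular solution of $(A,B)$. Different pairs $(\hat x,\hat y)$
have different supports, so we obtain $E(b)^r$ regular Nash equilibria.
\end{proof}

\section{Games with small noise}
\label{s-small}

In this section we prove the first limit in (\ref{main}), in the following
stronger form.

\begin{theorem}
\label{t-small}
For every $\eps\in(0,1)$ there is some $\sigma_0>0$ such that for all large $n$
there is an $n\times n$ game $(A,B)$ with payoffs in $[-1,1]$ and these
properties:

(a) If $0<\sigma\le\sigma_0$, then the expected number of Nash equilibria of
the game $(A+\sigma G,\,B+\sigma G')$ is at least $(\gamma-\eps)^n$.

(b) If $0<\sigma\le\sigma_0/\sqrt{\log n}$, then that game has at least
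$(\gamma-\eps)^n$ Nash equilibria with probability $1-O(1/n)$.
\end{theorem}

It is convenient to scale payoffs and noise by $1/\sqrt n$. For $K\ge1$, call a
nonzero regular solution with supports $I$ and $J$ \textit{$K$-stable} if its
nonzero coordinates lie in $[1/K,K]$, its nonzero slacks are at least $1/K$,
and the inverses of $A_{IJ}$ and $B_{IJ}$ have norm at most~$K$. In
Subsection~\ref{s-flat} we construct games with entries of size $O(1/\sqrt n)$
and many stable solutions. In Subsection~\ref{s-survive} we show that such
solutions survive the noise sufficiently often.

\subsection{Dense games with many stable solutions}
\label{s-flat}

\begin{lemma}
\label{l-had}
Let $q$ be a power of two, $m=q^2$, and $N\le\ell m$ with an integer
$\ell\le q-2$. Then there are an orthogonal $m\times m$ matrix $D$ with
$D\1=\1$ and an $m\times N$ matrix $F$ with $\|F\|\le\sqrt\ell$ such that all
entries of
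\[
D,\qquad F,\qquad DF,\qquad \Id-F\T F
\]
have absolute value at most $1/\sqrt m$, and all entries of $F\T\1$ are $\pm1$.
\end{lemma}

\begin{proof}
Let $\chi:\FF_q\to\{\pm1\}$ be a nontrivial additive character. For $z=(u,v)$
and $z'=(u',v')$ in $\FF_q^2$, let $\omega(z)=uv$ and
$\langle z,z'\rangle=uv'+vu'$, so that
$\omega(z+z')=\omega(z)+\omega(z')+\langle z,z'\rangle$. For $a\ne0$, summing
first over $v$ shows that
\begin{equation}
\label{bent}
\sum_z\chi\bigl(a\,\omega(z)+\langle z,z'\rangle\bigr)=\pm q\,,
\end{equation}
with sign $+$ if $z'=0$. For $a\in\FF_q$, define the matrices
\[
H_a(z,z')=\chi\bigl(a\,\omega(z)+\langle z,z'\rangle\bigr)/q,\qquad
D(z,z')=\chi\bigl(\omega(z+z')\bigr)/q\,.
\]
Each $H_a$ is orthogonal, by the orthogonality of characters. By (\ref{bent}),
the entries of $H_a\T H_{a'}$ are $\pm1/q$ for $a\ne a'$, the entries of
$H_a\T\1$ are $\pm1$ for $a\ne0$, and $D\1=\1$. The matrix $D$ is $H_1\T$ with
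the signs of some rows changed. So $D$ is orthogonal, and $DH_a$ has entries
$\pm1/q$ for $a\ne1$. Let $F$ consist of the first $N$ columns of
$(H_{a_1}\ \cdots\ H_{a_\ell})$, for distinct $a_1,\ldots,a_\ell$ in
$\FF_q\setminus\{0,1\}$.
\end{proof}

The matrix $F\T F$ has rank at most $m$, but differs from the identity matrix
only by small entries. The hubs will supply this low-rank matrix, and the
payoffs between the other strategies will supply the difference.

\begin{proposition}
\label{p-flat}
For every $\eps\in(0,1)$ there is some $K$ such that for all large $n$ there is
an $n\times n$ game $(A,B)$ with $\|A\|,\|B\|\le K$ and entries of absolute
value at most $K/\sqrt n$, which has at least $(\gamma-\eps)^n$ solutions that
are $K$-stable.
\end{proposition}

\begin{proof}
Choose a seed of size $b$ such that $E=E(b)$ fulfills $E^{1/b}>\gamma-\eps$.
Let $R$ be an upper bound on the coordinates of its solutions. Choose an
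integer $k\ge2$ so large that
\begin{equation}
\label{k}
E^{(1-1/k)/b}\,(20kR+5)^{-2/k}>\gamma-\eps\,.
\end{equation}
In this proof, the constants in the $O$-notation depend only on the seed
and~$k$.

Let $m$ be the largest power of 4 with $m\le n/k$, and let $N=n-m$. Then
$N\le4km$. For large $n$, Lemma~\ref{l-had} with $\ell=4k$ provides $D$
and~$F$. Let $r$ be the largest multiple of $E$ with $rb\le N$, and let
$(\hat A,\hat B)$ be the $r$-fold sum of the seed.

We first select the solutions that we want to keep. Consider those solutions
$(\hat x,\hat y)$ that use each solution of the seed in exactly $r/E$ copies.
Their number is the largest multinomial coefficient, which is at least
$E^r/(r+1)^E$. They all have the same sum $s=\1\T\hat y$, where $1/s=O(1/n)$,
and likewise the same sum $\1\T\hat x$. We have
$|F\hat y|\le2\sqrt k\cdot R\sqrt N\le4kR\sqrt m$.

Round $F\hat y$ to a nearest integer vector~$w$. The unit cubes centered at the
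possible vectors $w$ have disjoint interiors and lie in a ball of radius
$(4kR+1)\sqrt m$ in $\reals^m$. The volume of this ball is at most
$(2\pi e)^{m/2}(4kR+1)^m\le(20kR+5)^m$. The same applies to the rounding of
$F\hat x$. Hence there is a set $\mathcal S$ of at least
\[
\frac{E^r}{(r+1)^E\,(20kR+5)^{2m}}
\]
of these solutions that all have the same two rounded vectors. By (\ref{k}),
$|\mathcal S|\ge(\gamma-\eps)^n$ for large~$n$. From now on, $w$ is the common
rounding of $F\hat y$ for the solutions in~$\mathcal S$.

Let
\[
\Pi=\Id-\1\1\T/m,\qquad \tilde F=F-w\1\T/s,\qquad U=-\hat AF\T\Pi\,,
\]
and define the payoff matrix of player~1 as
\begin{equation}
\label{factor}
A=\begin{pmatrix}\Id&U\\ 0&D\end{pmatrix}
\begin{pmatrix}\hat A&0\\ \tilde F&\Id\end{pmatrix}
=\begin{pmatrix}\hat A+U\tilde F&U\\ D\tilde F&D\end{pmatrix}.
\end{equation}
The last $m$ rows and columns are the hubs. Because $|w|/s=O(1/\sqrt n)$, the
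norms of $\tilde F$, $U$, and $A$ are $O(1)$. The blocks of $A$ are $D$ and
\begin{align*}
D\tilde F&=DF-Dw\1\T/s,\\
U&=-\hat A\,\bigl(F\T-F\T\1\1\T/m\bigr),\\
\hat A+U\tilde F&=\hat A\,\bigl(\Id-F\T F+F\T\1\1\T F/m+F\T\Pi\,w\1\T/s\bigr).
\end{align*}
The rows of $D$ and $F\T$ are unit vectors, so the entries of $Dw/s$ and
$F\T\Pi w/s$ are at most $|w|/s$ in absolute value. Each row of $\hat A$ has at
most $b$ nonzero entries, which are bounded. Together with Lemma~\ref{l-had},
this shows that all entries of $A$ are $O(1/\sqrt n)$.

Let $(\hat x,\hat y)\in\mathcal S$ with supports $I$ and~$J$, and let
$y=(\hat y,\,\1-\tilde F\hat y)$. Because $\tilde F\hat y=F\hat y-w$, the hub
coordinates of $y$ lie in $[\frac12,\frac32]$. By (\ref{factor}), and because
$U\1=\0$ and $D\1=\1$,
\[
Ay=\begin{pmatrix}\Id&U\\ 0&D\end{pmatrix}
\begin{pmatrix}\hat A\hat y\\ \1\end{pmatrix}
=\begin{pmatrix}\hat A\hat y\\ \1\end{pmatrix}.
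\]
So all hubs have slack zero, and the other rows have the same slacks as
in~$\hat A$. The submatrix of $A$ with the rows $I$, the columns $J$, and all
hub rows and columns factors as in (\ref{factor}), with $\hat A$ replaced by
$\hat A_{IJ}$, and $U$ and $\tilde F$ restricted to the rows $I$ and
columns~$J$, respectively. The matrix $\hat A_{IJ}$ is block-diagonal with
nonsingular blocks from a fixed finite list. Hence both factors have inverses
of norm $O(1)$.

We define $B\T$ and $x$ in the same way from $\hat B\T$ and~$\hat x$. Then
$(x,y)$ is a $K$-stable solution of $(A,B)$, for some $K$ that depends only on
the seed and~$k$.
\end{proof}

\subsection{Stable solutions survive}
\label{s-survive}

\begin{lemma}
\label{l-survive}
Let $\|A\|,\|B\|\le K$, and let $(x,y)$ be a $K$-stable solution of $(A,B)$
with supports $I$ and~$J$. Let $0<\tau\le1/(100K^4)$. Then the game
$(A+\tau G/\sqrt n,\,B+\tau G'/\sqrt n)$ has a Nash equilibrium with supports
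$I$ and $J$ with probability at least
\begin{equation}
\label{prob}
\bigl(1-e^{-n/2}\bigr)^2\,
\bigl(1-2e^{-1/(800K^8\tau^2)}\bigr)^{4n+2}.
\end{equation}
\end{lemma}

\begin{proof}
Let $u=y/|y|$, and split the noise $Z=\tau G/\sqrt n$ as
\[
Z=Z'+g\,u\T,\qquad g=Zu,\qquad Z'=Z(\Id-uu\T).
\]
The entries of $g$ are independent normal variables with standard deviation
$\tau/\sqrt n$, and $g$ is independent of~$Z'$. By (\ref{norm}), we have
$\|Z'\|\le3\tau\le1/(2K)$ with probability at least $1-e^{-n/2}$. Fix such a
matrix $Z'$ and let $A'=A+Z'$. Then $A'y=Ay$, and both $A'$ and
$(A'_{IJ})^{-1}$ have norm at most $2K$.

Define $\xi\in\reals^n$ by $\xi_J=(A'_{IJ})^{-1}g_I$ and $\xi_j=0$ for
$j\notin J$. Let $\zeta=g-A'\xi$, so that $\zeta_I=\0$. The $2n+1$ numbers
$\xi_j$, $\zeta_i$, and $u\T\xi$ are linear functions of~$g$, each with
standard deviation at most $5K^2\tau/\sqrt n$. By Lemma~\ref{l-sidak} and the
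Gaussian tail bound, they are all at most $1/(4K^2\sqrt n)$ in absolute value
with probability at least
\[
\bigl(1-2e^{-1/(800K^8\tau^2)}\bigr)^{2n+1}.
\]
In that case, let
\[
t=\frac{|y|}{1+u\T\xi}\,,\qquad y'=y-t\xi\,.
\]
Then $0<t\le2|y|\le2K\sqrt n$ and $u\T y'=t$, and therefore
\[
(A+Z)y'=A'y'+tg=Ay+t\zeta\,.
\]
All entries of $t\xi$ and $t\zeta$ are at most $1/(2K)$ in absolute value. So
$y'$ is nonnegative with support~$J$, and $(A+Z)y'\le\1$ with equality exactly
in the rows~$I$. The same argument applies independently to $B\T$ and~$x$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t-small}]
Apply Proposition~\ref{p-flat} with $\eps/2$, and multiply the payoffs by
$\sqrt n/K$ so that they lie in $[-1,1]$. Noise of size $\sigma$ then
corresponds to $\tau=K\sigma$ in Lemma~\ref{l-survive}. If $\sigma_0$ is small
enough, then for $\sigma\le\sigma_0$ and large $n$ the probability (\ref{prob})
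is at least $\bigl((\gamma-\eps)/(\gamma-\eps/2)\bigr)^n$. The stable solutions
have different supports, so (a) follows by linearity of expectation.

If $\sigma\le\sigma_0/\sqrt{\log n}$ and $\sigma_0$ is small enough, then
$e^{-1/(800K^8\tau^2)}\le n^{-2}$, and (\ref{prob}) is $1-O(1/n)$. By Markov's
inequality, at least half of the stable solutions survive with probability
$1-O(1/n)$. This proves~(b).
\end{proof}

With the bound of \citet{vS1999} in (\ref{range}), we obtain the following.

\begin{corollary}
There is some $\sigma>0$ such that $S_\sigma(n)\ge2.414^n$ for all large~$n$.
\end{corollary}

\section{Upper bounds for noisy games}
\label{s-upper}

Let $(A,B)$ be any $n\times n$ game with payoffs in $[-1,1]$. For
$I,J\subseteq[n]$ with $|I|=|J|\ge1$, define two events for the perturbed game.
The event $\mathcal A_{IJ}$ is that player~2 has a mixed strategy with support
$J$ whose set of pure best responses is~$I$. The event $\mathcal B_{IJ}$ is
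that player~1 has a mixed strategy with support $I$ whose set of pure best
responses is~$J$. The first depends only on $G$ and the second only on~$G'$. By
nondegeneracy, the expected number of Nash equilibria is therefore
\begin{equation}
\label{sum}
\sum_{I,J}\Pr[\mathcal A_{IJ}]\,\Pr[\mathcal B_{IJ}]\,.
\end{equation}
We divide the payoffs of player~1 by $\sigma$, so that they are $Z+G$ with
$Z=A/\sigma$. We normalize the strategies of player~2 to have Euclidean
norm~1. The following standard volume estimate limits the possible payoff
vectors.

\begin{lemma}
\label{l-net}
For every $\rho>0$ there is a set $\mathcal N\subseteq\reals^n$ with
$|\mathcal N|\le e^{8n/\rho^2}$ such that for every unit vector $y$ there is
some $c\in\mathcal N$ with $|Zy-c|^2\le\rho^2n/\sigma^2$.
\end{lemma}

\begin{proof}
Let $\delta=\rho\sqrt n/\sigma$, and let $s_1,\ldots,s_p$ be the singular
values of $Z$ that exceed $\delta/2$. Every vector $Zy$ is within distance
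$\delta/2$ of a fixed $p$-dimensional ellipsoid $\mathcal E$ with these
semi-axes. Let $\mathcal N$ be a maximal subset of $\mathcal E$ with pairwise
distances greater than $\delta/2$. It has the approximation property. The
$p$-dimensional balls of radius $\delta/4$ around its points are disjoint and
contained in $\frac32\mathcal E$, so $|\mathcal N|\le\prod_i(6s_i/\delta)$.
Because $\log(3t)\le2t^2$ for $t\ge1$, this gives
$\log|\mathcal N|\le8\|Z\|_F^2/\delta^2\le8n/\rho^2$.
\end{proof}

\subsection{An exponential gap to the Upper Bound Theorem}

\begin{theorem}
\label{t-gap}
Let $\sigma>0$ and $T=510\max(1,1/\sigma)$. Then for all $n$,
\[
S_\sigma(n)\le\bigl(\Phi(T)^{n/200}+e^{-n/2}\bigr)\,g(n)+(n+1)\,2.4^n.
\]
In particular, $\gamma^+(\sigma)<\frac32\sqrt3$.
\end{theorem}

\begin{proof}
Let $\mathcal N$ be as in Lemma~\ref{l-net} for $\rho=9$. Let $\mathcal I$ be
the family of subsets of $[n]$ that differ in at most $3n/200$ elements from a
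set $\{i\mid c_i>\theta\}$ with $c\in\mathcal N$ and $\theta\in\reals$. The
number of ways to choose these elements is at most $e^{0.078n}$, by the entropy
bound for binomial coefficients. Hence
\[
|\mathcal I|\le(n+1)\,e^{8n/81}\,e^{0.078n}\le(n+1)\,1.2^n.
\]
The pairs with $I\in\mathcal I$ contribute at most $(n+1)\,2.4^n$ to
(\ref{sum}). The events $\mathcal B_{IJ}$ that occur give different vertices of
the best-response polytope of the perturbed game, so
$\sum_{I,J}\Pr[\mathcal B_{IJ}]\le g(n)$. It remains to show that
\begin{equation}
\label{rare}
\Pr[\mathcal A_{IJ}]\le\Phi(T)^{n/200}+e^{-n/2}
\qquad\hbox{for }I\notin\mathcal I.
\end{equation}

Condition on the rows of $G$ in~$I$. Almost surely, there is at most one unit
vector $y\ge\0$ with support $J$ for which all rows in $I$ have the same payoff
$w=((Z+G)y)_i$. We may assume that it exists. For $i\notin I$, the numbers
$(Gy)_i$ are then independent and standard normal, and $\mathcal A_{IJ}$
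requires $(Gy)_i<w-(Zy)_i$. Call $i\notin I$ \textit{close} if $(Zy)_i>w-T$. If
at least $n/200$ rows are close, then the conditional probability of
$\mathcal A_{IJ}$ is at most $\Phi(T)^{n/200}$.

Suppose that fewer rows are close, and that $\|G\|\le3\sqrt n$. For $i\in I$ we
have $w-(Zy)_i=(Gy)_i$, which is at least $T/4$ for at most
$144n/T^2\le n/200$ rows. Let $c\in\mathcal N$ approximate $Zy$. Then
$|(Zy)_i-c_i|>T/4$ for at most $16\cdot81\,n/(\sigma T)^2\le n/200$ rows. For
every row $i$ that is not in one of these three exceptional sets, $i\in I$
holds if and only if $c_i>w-T/2$. Hence $I\in\mathcal I$. So for
$I\notin\mathcal I$ this case cannot occur, which with (\ref{norm}) proves
(\ref{rare}). The last claim follows from (\ref{ubt}).
\end{proof}

\subsection{Games with large noise}

Let $\kappa=\sqrt{\pi/2}$. The function $\kappa\varphi+\Phi$ has derivative
$\varphi(w)(1-\kappa w)$, so its maximum is
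\[
\mu=\Phi\bigl(\sqrt{2/\pi}\bigr)+\tfrac12e^{-1/\pi}=1.1512\ldots
\]
We let $\gr=\mu^2=1.325\ldots$, which is the constant $e^{0.2816\ldots}$ of
\citet{MB2005}.

\begin{theorem}
\label{t-large}
For $\sigma\ge3$,
\[
\gr\ \le\ \gamma^-(\sigma)\ \le\ \gamma^+(\sigma)\ \le\
\gr\exp\bigl(21\,\sigma^{-2/3}\bigr).
\]
\end{theorem}

\begin{proof}
Let $|I|=|J|=k$, and let $\Omega$ be the set of nonnegative unit vectors with
support~$J$. For $y\in\Omega$, let $f(y)$ be the orthogonal projection of
$(Z+G)_{IJ}\,y_J$ to the hyperplane $\1^\perp$ in $\reals^I$. The event
$\mathcal A_{IJ}$ says that $f$ has a zero, which is almost surely unique, at
which the rows outside $I$ have smaller payoffs than those in~$I$. The
derivative of $f$ at $y$ depends only on the restriction of $G$ to $y^\perp$,
and is therefore independent of~$Gy$. Let $\Delta(y)$ be the expected absolute
value of its determinant. The Kac--Rice formula \citep[Chapter~6]{AW2009}
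expresses the expected number of such zeros as
\begin{equation}
\label{KR}
\Pr[\mathcal A_{IJ}]=\sqrt k\int_\Omega\Delta(y)\int_\reals\,
\prod_{i\in I}\varphi\bigl(w-(Zy)_i\bigr)
\prod_{i\notin I}\Phi\bigl(w-(Zy)_i\bigr)\,dw\,dy\,.
\end{equation}
Here we have integrated the density of $(Z+G)_{IJ}\,y_J$ along the line of the
vectors $w\1$, which has length element $\sqrt k\,dw$. For $k=1$, the set
$\Omega$ is a single point and $\Delta(y)=1$.

The area of $\Omega$ is $|\Omega|=2^{1-k}\pi^{k/2}/\Gamma(k/2)$. If $Z=0$, then
$\Delta(y)$ is the expected absolute determinant of a standard Gaussian matrix
of size $k-1$, which is $\Delta_k=2^{(k-1)/2}\,\Gamma(k/2)/\sqrt\pi$. Hence
\begin{equation}
\label{kappa}
|\Omega|\,\Delta_k=\kappa^{k-1}.
\end{equation}

For the lower bound, let $A=B=0$. By (\ref{KR}), (\ref{kappa}), and the
Cauchy--Schwarz inequality, the sum (\ref{sum}) is
\[
\sum_{k=1}^n\Bigl(\binom nk\sqrt k\,\kappa^{k-1}\!\int\varphi^k\Phi^{n-k}\Bigr)^2
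\ge\frac1{n\kappa^2}\Bigl(\int\bigl((\kappa\varphi+\Phi)^n-\Phi^n\bigr)\Bigr)^2
=\mu^{2n-o(n)}.
\]

For the upper bound, we first estimate $\Delta(y)$ for $p=k-1\ge1$. In
orthonormal bases, the derivative of $f$ is the sum of a standard Gaussian
$p\times p$ matrix and a fixed matrix $Y$ with
$\|Y\|_F^2\le k^2/\sigma^2\le2pn/\sigma^2$. Expand its determinant into
products of a minor of $Y$ and the complementary Gaussian minor. Different
Gaussian minors are orthogonal, and those of size $p-j$ have second moment
$(p-j)!$. The squares of the $j\times j$ minors of $Y$ sum to the $j$th
elementary symmetric function of its squared singular values, which is at most
$\|Y\|_F^{2j}/j!$. With $(p-j)!\le p!\,(e/p)^j$, we obtain
\[
\Delta(y)^2\le\sum_{j=0}^p(p-j)!\,\frac{\|Y\|_F^{2j}}{j!}
\le p!\,\exp\bigl(2en/\sigma^2\bigr).
\]
The duplication formula for the Gamma function gives
$p!/\Delta_k^2=\sqrt\pi\,\Gamma(\frac{k+1}2)/\Gamma(\frac k2)\le2\sqrt k$.
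So for all $k$,
\begin{equation}
\label{Delta}
\Delta(y)\le2n\,\Delta_k\exp\bigl(en/\sigma^2\bigr).
\end{equation}

Next, we replace $Zy$ by its approximation from Lemma~\ref{l-net}. Let
$\rho=\sigma^{1/3}$, $\theta=\sigma^{-2/3}\le\frac12$, and
$\beta=\sqrt{1-\theta}\ge e^{-\theta}$. For real $a$ and $d$ we have
$\beta^2(a+d)^2\le a^2+d^2/\theta$. This gives the first of the inequalities
\[
\varphi(a)\le e^{d^2/(2\theta)}\varphi\bigl(\beta(a+d)\bigr),\qquad
\Phi(a)\le\beta^{-1}e^{d^2/(2\theta)}\Phi\bigl(\beta(a+d)\bigr),
\]
and the second follows by integration. We apply them in (\ref{KR}) with
$a=w-(Zy)_i$ and $d=(Zy)_i-c_i$, where $c\in\mathcal N$ approximates $Zy$. The
resulting bound only increases if we sum it over all $c\in\mathcal N$, and then
no longer depends on~$y$. Substituting $w$ for $\beta w$, and using
(\ref{kappa}) and (\ref{Delta}), we get
\[
\Pr[\mathcal A_{IJ}]\le n^{O(1)}\Lambda^n\,q_I\,,\qquad
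q_I=\sum_{c\in\mathcal N}\int_\reals\,
\prod_{i\in I}\kappa\varphi(w-\beta c_i)\prod_{i\notin I}\Phi(w-\beta c_i)\,dw\,,
\]
where
\[
\log\Lambda=\frac e{\sigma^2}+\frac{\rho^2}{2\theta\sigma^2}+\theta
\le\tfrac52\,\sigma^{-2/3}.
\]
The number $q_I$ does not depend on~$J$. For fixed $c$, $w$, and $i$, the sum
of the integrands over all $I$ that contain $i$ is at most
$\kappa\varphi(w-\beta c_i)\,\mu^{n-1}$. Hence
\[
\sum_{I\ne\emptyset}q_I\le|\mathcal N|\,n\,\kappa\,\mu^{n-1}.
\]
The same argument bounds $\Pr[\mathcal B_{IJ}]$ by a number that does not
depend on~$I$. Therefore the sum (\ref{sum}) is at most
\[
n^{O(1)}\,\Lambda^{2n}\,e^{16n/\rho^2}\mu^{2n}
\le n^{O(1)}\,\gr^n\,\exp\bigl(21\,\sigma^{-2/3}n\bigr).\qedhere
\]
\end{proof}

The bounds in the proofs of Theorems \ref{t-small} and~\ref{t-large} are
uniform in $\sigma$, so the noise may also depend on~$n$.

\begin{corollary}
Let $\sigma_n>0$. If $\sigma_n\to0$, however slowly, then
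$S_{\sigma_n}(n)=\gamma^{n-o(n)}$. If $\sigma_n\to\infty$, however slowly, then
$S_{\sigma_n}(n)=\gr^{\,n+o(n)}$.
\end{corollary}

\subsection{Discussion}

Our results are consistent with the observations of \citet{ITvS26} on cyclic
polytopes. Theorem~\ref{t-gap} even supports them, because under noise of any
constant size the expected number of equilibria falls exponentially short of
the vertex number of these polytopes. However, the growth rate of the number of
equilibria needs this precision only inside a seed of fixed size, and the seed
can be encoded robustly.

The gap in Theorem~\ref{t-gap} vanishes as $\sigma\to0$. By
Theorem~\ref{t-small}, a gap that is uniform in $\sigma$ would be equivalent to
$\gamma<\frac32\sqrt3$, which remains open. We also do not know whether
Theorem~\ref{t-small}(a) holds with high probability for constant~$\sigma$.

\end{document}
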